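\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\theoremstyle{plain}
\newtheorem{X}{X}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{corollary}[X]{Corollary}
\newcommand\one{\mathbf{1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\D{\mathsf{D}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\fib{\operatorname{fib}}
\newcommand\CH{\operatorname{CH}}

\begin{document}

\title{The integral cohomology of an algebraic variety over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of abelian type over $\F_p$. We show
that its de Rham-Witt cohomology and its $\ell$-adic cohomologies are the
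completions of a single complex $R\Gamma(X)$ of gauges over a ring of integers
$O$, functorial in $X$, and that
\[
H^i_W(X,\Z(r))\otimes O\cong\Hom_{\D(O)}(\one,R\Gamma(X)(r)[i]),
\]
where $H^i_W$ is Weil-\'etale motivic cohomology. One can take $O=\Z$ if no
Frobenius eigenvalue has the form $\pm p^{m+1/2}$, and one can always take $O$
imaginary quadratic. In the latter case the $R\Gamma(X)(r)$ generate the category of
all complexes of gauges whose eigenvalues are Weil numbers. For arbitrary
smooth projective varieties, $R\Gamma$ exists over an imaginary quadratic $O$ if
homological and numerical equivalence coincide.
\end{abstract}

\subsection*{Introduction}

An absolute cohomology theory is well understood once its groups have been
written as morphisms in an explicit triangulated category. For varieties over a
finite field this has been done one prime at a time. At a prime $\ell\neq p$
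the category is that of $\ell$-adic Galois complexes. At $p$, Milne and
Ramachandran (2005) proved that
\begin{equation}\label{e1}
H^i(X,\Z_p(r))\cong\Hom_{\D^b_c(R)}(\one,R\Gamma(W\Omega^\bullet_X)(r)[i]),
\end{equation}
where $R$ is the Raynaud ring. Their goal was a category of \emph{integral}
motives with a $t$-structure, whose groups of morphisms are finitely generated
and govern the special values of zeta functions. These groups should be the
Weil-\'etale motivic cohomology groups $H^i_W(X,\Z(r))$ of Lichtenbaum (2005)
and Geisser (2004). Such categories have been defined by patching rational motives to
one category for each prime (Milne and Ramachandran 2004, 2013).

The purpose of this article is to show that, over the prime field, the
categories at the various primes are the completions of one elementary
category, and that (\ref{e1}) is the completion of a formula over $\Z$. An
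object of this category is a complex of graded modules over
\[
\Z[u,t]/(ut-p)
\]
together with an isomorphism between the degree zero parts of its localizations
at $u$ and at $t$. When $\Z$ is replaced by $\Z_p$, these are the complexes of
$F$-gauges of Ekedahl (1986) and of Fontaine and Jannsen (2013), and they form
a category equivalent to $\D^b_c(R)$.

Throughout, a variety is a smooth projective scheme over $\F_p$. It need not be
geometrically connected, and so varieties over every finite field $\F_q$ of
characteristic $p$ are included; their absolute cohomology groups do not depend
on the choice of a ground field. Serre's example of a supersingular elliptic
curve over $\F_{p^2}$ is then no obstacle, because as an $\F_p$-scheme the curve
has first Betti number $4$. A variety is of \emph{abelian type} if its rational
Chow motive is a summand of a sum of Tate twists of motives of abelian varieties
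over finite extensions of $\F_p$. Products of curves, abelian varieties, and
Fermat hypersurfaces are examples.

The closest earlier results concern weight one. Deligne (1969) described ordinary
abelian varieties by lattices with a Frobenius map, and Centeleghe and Stix
(2015) did the same for all abelian varieties over $\F_p$ not having $\pm\sqrt p$ as
an eigenvalue. The theorem below extends the second description to all
weights, to torsion (including the dominoes of Illusie and Raynaud), and to
the derived category. Our functor is not claimed to respect tensor products; for
that question, raised by Kontsevich, see Milne 2006.

For varieties of abelian type the theorem assumes no conjecture. It rests on the
Tate conjecture for abelian varieties over finite fields, which follows from
the preprint OpenAI 2026 and from Milne 1999. The finite generation of the groups
$H^i_W(X,\Z(r))$ and the special value formula are known consequences of that
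conjecture (Kahn 2003; Milne 2026), and we do not claim them. We fall short of
treating all varieties. For them, we construct $R\Gamma$ only on the assumption
that homological and numerical equivalence agree, and the formula for $H^i_W$ is
equivalent to the conjectures of Tate and Beilinson (Corollary \ref{c3}).

\subsection*{Gauges over the integers}

Let $K$ be either $\Q$ or an imaginary quadratic field in which $p$ is
unramified, and let $O$ be its ring of integers. The letter $l$ denotes any
prime, possibly $p$, and $\ell$ denotes a prime $\neq p$. Put
$O_l=O\otimes\Z_l$ and $K_l=K\otimes\Q_l$.

For $A$ one of the rings $O$, $K$, $O_l$, $K_l$, let
\[
S_A=A[u,t]/(ut-p),\qquad\deg u=1,\quad\deg t=-1.
\]
For a complex $M$ of graded $S_A$-modules, put $M_\infty=M[u^{-1}]_0$ and
$M_{-\infty}=M[t^{-1}]_0$. These are the direct limits of the $M_n$ under $u$
and under $t$, and we write $u^\infty\colon M_n\to M_\infty$ and
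$t^\infty\colon M_n\to M_{-\infty}$ for the natural maps. We define $\D(A)$ to
be the category of pairs $(M,\varphi)$ with $M$ a perfect complex of graded
$S_A$-modules and $\varphi$ an isomorphism $M_\infty\to M_{-\infty}$. More
precisely, as in the work of Drinfeld and of Bhatt and Lurie for $A=\Z_p$ (Bhatt
2022, Chapter 4), it is the homotopy category of the equalizer of the two
functors $M\mapsto M_{\pm\infty}$ of stable $\infty$-categories. Thus $\D(A)$ is
triangulated, and
\begin{equation}\label{e2}
R\Hom(M,N)=\fib\bigl(R\Hom_{S_A}(M,N)_0\longrightarrow
R\Hom_A(M_\infty,N_{-\infty})\bigr),
\end{equation}
the map being $f\mapsto\varphi f_\infty-f_{-\infty}\varphi$.

The rings $S_A[u^{-1}]$ and $S_A[t^{-1}]$ are Laurent polynomial rings over $A$,
and $S_A/(u,t)=A/p$ is a finite product of fields (possibly zero). Hence $S_A$ is
regular, and its homogeneous prime ideals have height $\leq2$. As the functors
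$M\mapsto M_{\pm\infty}$ are exact, $\D(A)$ has a bounded $t$-structure whose
heart consists of the pairs $(M,\varphi)$ with $M$ a finitely generated graded
module. We call these pairs \emph{gauges over $A$}, and we write
$\Ext^j(M,N)$ for $\Hom_{\D(A)}(M,N[j])$.

The identity object $\one$ is $S_A$ with $\varphi=\mathrm{id}$, and the Tate
twist is the shift $M(r)_n=M_{n+r}$. From (\ref{e2}),
\begin{equation}\label{e3}
R\Hom(\one,M(r))=\fib\bigl(\varphi u^\infty-t^\infty\colon M_r\to M_{-\infty}\bigr).
\end{equation}
For example, in $\D(\Z)$ we have $\Ext^1(\one,\one(r))=\Z/(p^r-1)$ for $r>0$.
We let $\theta$ denote the element $1$ of $\Ext^1(\one,\one)=A$.

When $p$ is invertible in $A$, the maps $t^\infty$ are isomorphisms, and an
object of $\D(A)$ is simply a perfect complex of $A$-modules with an
automorphism, namely $M_{-\infty}\cong M_0$ with $F=\varphi u^\infty$. Twisting
by $(r)$ replaces $F$ by $p^{-r}F$. For $A=K$ or $K_l$, there is no $\Ext^j$
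with $j>1$ between gauges. Thus every object is the sum of its shifted cohomology
objects, and there is an exact sequence
\begin{equation}\label{e4}
\begin{split}
0\to\bigoplus_j\Ext^1(H^jC,H^{j+i-1}C')&\to\Hom(C,C'[i])\\
&\to\bigoplus_j\Hom(H^jC,H^{j+i}C')\to0.
\end{split}
\end{equation}
Here the $\Hom$ and $\Ext^1$ of two gauges both vanish if the gauges have no
eigenvalue in common.

\begin{lemma}\label{l1}
For $M,N$ in $\D(O)$, the $O$-module $\Hom(M,N)$ is finitely generated, and its
formation commutes with extension of scalars to $K$, $O_l$, and $K_l$. If $M$
and $N$ are gauges, then $\Ext^2(M,N)$ is finite and $\Ext^j(M,N)=0$ for $j>2$.
\end{lemma}

\begin{proof}
Each graded piece of $S_O$ is free of rank one over $O$, and so both terms in
(\ref{e2}) are perfect complexes of $O$-modules whose formation commutes with
extension of scalars. The extensions in question are flat, which gives the first
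statement. For gauges, the first term in (\ref{e2}) has cohomology in degrees
$\leq2$, because $S_O$ is regular with homogeneous primes of height $\leq2$, and
the second has cohomology in degrees $\leq1$. Finally, $\Ext^2(M,N)$ is finitely
generated and becomes zero over $K$.
\end{proof}

We shall repeatedly use that a finitely generated $O$-module $H$ can be
recovered from its completions and its rational structure:
\begin{equation}\label{e5}
H=\Bigl\{x\in\prod_lH\otimes\Z_l\;\Bigm|\;\text{the image of $x$ in
$\prod_lH\otimes\Q_l$ lies in $H\otimes\Q$}\Bigr\}.
\end{equation}

Define a \emph{patching datum} to be a gauge $V$ over $K$, together with a gauge
$M_l$ over $O_l$ and an isomorphism $\xi_l\colon V\otimes\Q_l\to M_l\otimes\Q$
for each $l$, subject to the following condition. If $L$ is a lattice in $V_0$,
then, for almost all $l$, the gauge $M_l$ is torsion-free and
$\xi_l(L\otimes\Z_l)=(M_l)_0$.

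\begin{proposition}\label{p2}
\textup{(a)} Extension of scalars is an equivalence from gauges over $O$ to
patching data.

\textup{(b)} Let $C_l\in\D(O_l)$ be complexes whose cohomology lies in a finite
range of degrees independent of $l$, and let $(V^j,H^j(C_l),\xi^j_l)$ be a
patching datum for each $j$. Then there exist an object $C$ of $\D(O)$ and
isomorphisms $C\otimes\Z_l\cong C_l$ and $H^j(C)\otimes\Q\cong V^j$ that induce
the $\xi^j_l$.
\end{proposition}

\begin{proof}
(a) Given a patching datum, put
\[
M_n=\Bigl\{(v,(x_l))\in V_n\times\prod_l(M_l)_n\;\Bigm|\;\xi_l(v)=x_l\otimes1
\text{ for all }l\Bigr\}.
\]
This is an extension of a lattice in $V_n$ by the finite group
$\prod_l(M_l)_{n,\mathrm{tors}}$, and $M_n\otimes\Z_l\cong(M_l)_n$. The
operators $u$ and $t$ act on $M=\bigoplus M_n$. They are bijective at every
$\ell\neq p$, and at $p$ they are bijective for $n\gg0$ and $n\ll0$
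respectively. Therefore $M$ is finitely generated over $S_O$, and it inherits an
isomorphism $\varphi$. By (\ref{e5}), this construction is quasi-inverse to
extension of scalars.

(b) Let $M^j$ be the gauge attached to the $j$th datum. Suppose that we have
found an object $C'$ that serves for the truncations $\tau_{<j}C_l$. Then
$\tau_{\leq j}C_l$ is the fibre of a morphism
\[
c_l\in\Hom(M^j[-j],C'[1])\otimes\Z_l.
\]
The group $\Hom(M^j[-j],C'[1])$ is finite by Lemma \ref{l1}, because it is
built from subquotients of the groups $\Ext^{j+1-i}(M^j,M^i)$ with $i<j$. Hence the
$c_l$ are the components of a single morphism $c$, and the fibre of $c$ serves for
the $\tau_{\leq j}C_l$.
\end{proof}

We now recall the local theories. For $\ell\neq p$, let $R\Gamma_\ell(X)$ be the
object of $\D(\Z_\ell)$ given by $R\Gamma(X_{\bar\F_p},\Z_\ell)$ and the
automorphism induced by the Frobenius endomorphism of $X$. We fix a generator
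of $\Z_\ell(1)$ once and for all. Let $R\Gamma_p(X)$ be the object of $\D(\Z_p)$
that corresponds to $R\Gamma(W\Omega^\bullet_X)$ under the equivalence of
Ekedahl 1986. Its component of degree $n$ is the cohomology of the $n$th step of
the Nygaard filtration on $W\Omega_X^\bullet$, the map $t$ is induced by the
inclusion, $u$ by multiplication by $p$, and $\varphi$ by the divided Frobenius
(Bhatt 2022, Chapters 3 and 4).

Formula (\ref{e1}) and its $\ell$-adic analogue, combined with the K\"unneth
formula and Poincar\'e duality (for $l=p$, Ekedahl 1984, 1985; see also Tang 2022),
give isomorphisms
\begin{equation}\label{e6}
\Hom_{\D(\Z_l)}(R\Gamma_l(Y),R\Gamma_l(X)(r)[i])\cong
H^{i+2d}(X\times Y,\Z_l(r+d))
\end{equation}
for $Y$ of pure dimension $d$. The class of an algebraic cycle corresponds to
a morphism that induces the usual action of the cycle on rational cohomology.
Composition with $\theta$ corresponds, up to sign, to cup-product with the
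canonical generator $e$ of $H^1(\F_p,\Z_l)$. We normalize (\ref{e6}) for odd $i$
so that this sign is $+1$, for every $l$, in passing from $i-1$ to $i$.

\subsection*{The rational structure}

Let $\mathcal S$ be a class of varieties satisfying the following condition.
\begin{quote}
(D) For $X,Y$ in $\mathcal S$ and every prime $l$, numerical equivalence and
$l$-adic homological equivalence coincide on $X\times Y$ (with rational
coefficients, and using crystalline cohomology for $l=p$).
\end{quote}

The full Tate conjecture holds for abelian varieties over finite fields (OpenAI
2026 and Milne 1999; see Milne 2026, Theorem 3.1), and hence for all varieties of
abelian type. This has the following consequences for such a variety $X$, for all
$r\geq0$ and all $l$, including $l=p$ (Tate 1994, 2.9; Milne 1986, \S8; Kahn
2003, \S\S1--3; Geisser 2004, \S\S7--9).
\begin{quote}
(A1) Rational, homological, and numerical equivalence coincide on $X$ with
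rational coefficients, and $\CH^r(X)\otimes\Q_l$ maps isomorphically onto the
subspace of $H^{2r}(R\Gamma_l(X))\otimes\Q$ on which $F=p^r$.

(A2) The groups $H^i_W(X,\Z(r))$ are finitely generated, and the natural maps
$H^i_W(X,\Z(r))\otimes\Z_l\to H^i(X,\Z_l(r))$ are isomorphisms. The space
$H^i_W(X,\Z(r))\otimes\Q$ equals $\CH^r(X)\otimes\Q$ for $i=2r$, equals
$e\cup(\CH^r(X)\otimes\Q)$ for $i=2r+1$, and is zero otherwise.
\end{quote}
As products of varieties of abelian type are of abelian type, these varieties
satisfy (D).

When $K$ is imaginary quadratic, let $\mathsf M$ be the category of numerical
motives with coefficients in $K$ that are summands of sums of motives $h(X)(r)$
with $X$ in $\mathcal S$. When $K=\Q$, let $\mathsf M$ be the category of
motives of abelian type having no Frobenius eigenvalue $\pm p^{m+1/2}$,
$m\in\Z$. In both cases $\mathsf M$ is semisimple (Jannsen 1992), and its simple
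objects are pure, because the K\"unneth projectors are algebraic (Katz and
Messing 1974). By (D), cohomology defines a functor $H_l$ from $\mathsf M$ to
gauges over $K_l$, and $F$ acts on $H_l(M)$ through the Frobenius endomorphism of
$M$.

Suppose that $M$ is cut out of $h(X)(r)$ by a projector. For almost all $l$ the
projector is $l$-integral, and its image on the integral cohomology of $X$ is a
lattice $T_l(M)$ in $H_l(M)$. A morphism of motives maps $T_l$ into $T_l$ for
almost all $l$. In particular, a different presentation of $M$ changes only
finitely many of the $T_l(M)$.

\begin{proposition}\label{p3}
There exist a $K$-linear functor $\omega$ from $\mathsf M$ to gauges over $K$
and isomorphisms of functors $\xi_l\colon\omega\otimes\Q_l\to H_l$, all
compatible with Tate twists, such that
\[
\xi_l(L\otimes\Z_l)=T_l(M)\quad\text{for almost all }l
\]
whenever $L$ is a lattice in $\omega(M)$. The operator $F$ is semisimple on
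$\omega(M)$. On motives of abelian type, $\omega$ is fully faithful.
\end{proposition}

\begin{proof}
Let $M$ be simple. Then $\Delta=\End(M)$ is a division algebra, of dimension
$m^2$ over its centre $E$, say. For a finite prime $v$ of $E$, let $m_v$ be the
index of $\Delta\otimes_EE_v$. We claim that
\begin{equation}\label{e7}
m=\mathrm{lcm}_v(m_v).
\end{equation}
If $K$ is imaginary, then $E$ has no real prime, and this is the theorem of
Albert, Brauer, Hasse, and Noether. If $K=\Q$, let $\pi\in E$ be the Frobenius
endomorphism. Its characteristic polynomial on $H_l(M)$ is rational, and so
$H_l(M)$ is free over $\Q[\pi]\otimes\Q_l$. By (A1), $\Delta\otimes\Q_l$ is the
centralizer of $\pi$ in $\End_{\Q_l}(H_l(M))$. This includes $l=p$, because the
crystalline Frobenius is linear over $\F_p$. Hence $E=\Q[\pi]$, and $\Delta$
splits at every finite prime. The field $E$ is totally imaginary unless
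$\pi=\pm p^{w/2}$, in which case $w$ is even by the definition of $\mathsf M$,
and $E=\Q$. Thus $E$ has at most one real prime, and the reciprocity law shows
that $m=1$. This proves (\ref{e7}).

Since $M$ is pure, the trace of $a\in E$ on $H_l(M)$ is, up to sign, an
intersection number. It therefore lies in $K$ and is independent of $l$. By the
linear independence of characters, all $K$-embeddings of $E$ occur in $H_l(M)$
with the same multiplicity $n$, and $n$ is independent of $l$. In other words,
$H_l(M)$ is free of rank $n$ over $E\otimes\Q_l$. A simple module over
$\Delta\otimes_EE_v$ has dimension $mm_v$ over $E_v$, and so $mm_v$ divides $n$
for every finite $v$. By (\ref{e7}), $n=m^2s$ for some integer $s$. Put
\[
\omega(M)=\Delta^s,
\]
with $F$ acting as the Frobenius endomorphism of $M$, which is an element of the
field $E$. For each $l$, the $\Delta\otimes\Q_l$-modules $\omega(M)\otimes\Q_l$ and
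$H_l(M)$ have the same dimension over every $E_v$, and so there is an isomorphism
$\xi_l$ between them. It automatically commutes with $F$.

Let $\Lambda$ be an $O$-order in $\Delta$. For almost all $l$, the lattice
$T_l(M)$ is stable under $\Lambda$, and $\Lambda\otimes\Z_l$ is a product of
matrix algebras over discrete valuation rings. For such an $l$, the module
$T_l(M)$ is free of rank $s$ over $\Lambda\otimes\Z_l$, and we choose $\xi_l$ to
map $\Lambda^s\otimes\Z_l$ onto it.

Twisting changes the weight, and so acts freely on the isomorphism classes of
simple objects. Make the above choices for one $M$ in each orbit, and transport
them to the $M(r)$. For an arbitrary $N$ in $\mathsf M$, put
\[
\omega(N)=\bigoplus_M\Hom(M,N)\otimes_{\End(M)}\omega(M),
\]
where $M$ runs over the chosen simple objects and their twists. The same formula
holds for $H_l$, and so the $\xi_l$ extend to isomorphisms of functors. The
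statement about lattices passes from the simple objects to $N$ because an
isomorphism of $N$ with a sum of simple objects identifies the $T_l$ for almost
all $l$. Finally, for motives of abelian type, the map
$\Hom(N,N')\to\Hom(\omega(N),\omega(N'))$ becomes bijective when tensored with
$\Q_l$, by (A1), and so it is bijective.
\end{proof}

\subsection*{Theorem and corollaries}

By a \emph{Weil number} of weight $w\in\Z$ we mean an algebraic number $\pi$,
integral over $\Z[1/p]$, all of whose complex conjugates have absolute value
$p^{w/2}$. Let $\D_{\mathrm{Weil}}(O)$ be the full subcategory of $\D(O)$ of
objects $C$ such that all eigenvalues of $F$ on the $H^j(C)\otimes\Q$ are Weil
numbers. It is a thick subcategory, stable under Tate twists and truncations.

\begin{theorem}
Let $O$ be the ring of integers in an imaginary quadratic field in which $p$ is
unramified.

\textup{(a)} On any class $\mathcal S$ of varieties satisfying \textup{(D)}, in
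particular on the class of varieties of abelian type, there exist a
contravariant functor $R\Gamma\colon\mathcal S\to\D_{\mathrm{Weil}}(O)$ and
functorial isomorphisms
\[
R\Gamma(X)\otimes\Z_l\cong R\Gamma_l(X)\otimes O\qquad\text{for all primes }l.
\]

\textup{(b)} On the varieties of abelian type, these can be chosen so that the
isomorphisms \textup{(\ref{e6})} are the completions of isomorphisms
\[
\Hom_{\D(O)}(R\Gamma(Y),R\Gamma(X)(r)[i])\cong
H^{i+2d}_W(X\times Y,\Z(r+d))\otimes O,
\]
where $Y$ has pure dimension $d$ and $r+d\geq0$. In particular,
\[
H^i_W(X,\Z(r))\otimes O\cong\Hom_{\D(O)}(\one,R\Gamma(X)(r)[i]).
\]

\textup{(c)} The objects $R\Gamma(A)(r)$, with $A$ an abelian variety over a
finite extension of $\F_p$, generate $\D_{\mathrm{Weil}}(O)$ as a thick
subcategory.

\textup{(d)} Statements \textup{(a)} and \textup{(b)} hold with $O=\Z$ on the
varieties of abelian type having no Frobenius eigenvalue $\pm p^{m+1/2}$.
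\end{theorem}

\begin{proof}
We prove (a) and (b) for both kinds of $O$ at once, which gives (d).

(a) Let $C_l=R\Gamma_l(X)\otimes O$ and $V^j=\omega(h^j(X))$. The groups
$H^j(C_l)$ are torsion-free for almost all $l$ (Gabber 1983), and so Proposition
\ref{p3} shows that $(V^j,H^j(C_l),\xi_l)$ is a patching datum. Let $R\Gamma(X)$
be the object provided by Proposition \ref{p2}(b). The eigenvalues of $F$ on
$V^j$ are Weil numbers of weight $j$. For the unit motive we take the obvious
$\omega$ and $\xi_l$, so that $R\Gamma(\operatorname{Spec}\F_p)=\one$.

Let $f\colon X\to Y$ be a morphism. Cohomology groups of different degrees have
different weights, and so (\ref{e4}) gives
\[
\Hom(R\Gamma(Y),R\Gamma(X))\otimes\Q=\bigoplus_j\Hom(\omega(h^jY),\omega(h^jX)),
\]
and similarly over $\Q_l$. As $\xi_l$ is functorial, $R\Gamma_l(f)\otimes\Q$ is
the image of $\omega(h(f))$ for every $l$. By Lemma \ref{l1} and (\ref{e5}),
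there is a unique morphism $R\Gamma(f)$ with completions $R\Gamma_l(f)$. The
uniqueness shows that $R\Gamma$ is a functor.

(b) Let $H$ and $H'$ be the left and right hand sides. They are finitely
generated, and (\ref{e6}) and (A2) identify $H\otimes\Z_l$ with $H'\otimes\Z_l$
for all $l$. According to (\ref{e5}), it remains to show that $H\otimes\Q$ and
$H'\otimes\Q$ have the same image in $\prod_lH\otimes\Q_l$.

Apply (\ref{e4}). The gauge $\omega(h^jY)$ has weight $j$, and
$\omega(h^{j'}X)(r)$ has weight $j'-2r$. Hence the $\Hom$ term vanishes unless
$i=2r$, and the $\Ext^1$ term vanishes unless $i=2r+1$. For other values of $i$,
both $H\otimes\Q$ and $H'\otimes\Q$ are zero. For $i=2r$, because $\omega$ is
fully faithful,
\[
H\otimes\Q=\Hom_{\mathsf M}(h(Y),h(X)(r))=\CH^{r+d}(X\times Y)\otimes K.
\]
This space maps to $H\otimes\Q_l$ by the cycle map, as does $H'\otimes\Q$.
Because $F$ is semisimple, composition with $\theta$ maps the $\Hom$ term for
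$i=2r$ isomorphically onto the $\Ext^1$ term for $i=2r+1$. Thus, for $i=2r+1$, the image
of $H\otimes\Q$ is $e\cup(\CH^{r+d}(X\times Y)\otimes K)$, which is the image of
$H'\otimes\Q$ by (A2).

(c) Let $\mathsf T$ be the thick subcategory generated by the $R\Gamma(A)(r)$,
where $A$ may have dimension zero. We first show that $\mathsf T$ contains all
torsion gauges. It suffices to treat those killed by a maximal ideal $\lambda$
of $O$. Put $\kappa=O/\lambda$. As $\kappa$ is a perfect $O$-module,
$\mathsf T$ is stable under $-\otimes_O^L\kappa$. The $l$-primary torsion gauges
over $O$ and over $O_l$ are the same, and so, by Lemma \ref{l1}, completion
identifies the objects of $\D(O)$ and of $\D(O_l)$ having $l$-primary torsion
cohomology. We may therefore compute with such objects in $\D(O_l)$.

Suppose that $\lambda$ divides $\ell\neq p$. A simple gauge killed by $\lambda$
is a simple $\kappa[F,F^{-1}]$-module. It is a direct summand of
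$\kappa[F]/(F^n-1)$ for some $n$ prime to $\ell$. As this last module is
$R\Gamma(\operatorname{Spec}\F_{p^n})\otimes^L_O\kappa$, all gauges killed by
$\lambda$ lie in $\mathsf T$.

Now suppose that $\lambda$ divides $p$. For integers $a$ and $b$, define a gauge
\[
B(a,b)=\kappa[t]\,x\oplus\kappa[u]\,y,\qquad\deg x=a,\quad\deg y=b,
\]
with $ux=ty=0$ and $\varphi(u^\infty y)=t^\infty x$. Let $\kappa_n$ be the gauge
consisting of $\kappa$ in degree $n$, with $u=t=0$.

Choose an elliptic curve $E$ over $\F_p$ whose Frobenius endomorphism $\pi$
satisfies $\pi^2=-p$. The origin gives a $\pi$-equivariant decomposition
\[
R\Gamma_p(E)=\one\oplus N[-1]\oplus\one(-1)[-2].
\]
The group $H^1_{\mathrm{crys}}(E)$ is free of rank one over the discrete
valuation ring $\Z_p[\pi]$. Hence $N_n=\Z_p[\pi]$ for $n\leq0$ and
$N_n=p^{n-1}\pi\Z_p[\pi]$ for $n\geq1$, and $\varphi u^\infty$ is multiplication
by $p^{-n}\pi$ on $N_n$. Thus $N$ is free over $S_{\Z_p}$ on $e_0=1\in N_0$ and
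$e_1=\pi\in N_1$, and
\[
\varphi(u^\infty e_0)=t^\infty e_1,\qquad\varphi(u^\infty e_1)=-t^\infty e_0.
\]
Every component of $N/\pi N$ has order $p$, and both maps between its components
of degrees $0$ and $1$ are zero. Therefore
\[
(N/\pi N)\otimes\kappa\cong B(0,1),\qquad
B(0,1)\otimes N\cong B(1,1)\oplus B(0,2).
\]
In the second isomorphism, $B(1,1)$ is generated by $x\otimes e_1$ and
$y\otimes e_0$, and $B(0,2)$ by $x\otimes e_0$ and $y\otimes e_1$.

The cone of the endomorphism $R\Gamma(\pi\times1)$ of $R\Gamma(E\times E)$ lies
in $\mathsf T$ and has $p$-primary torsion cohomology. By the K\"unneth formula,
it has shifts of $(N/\pi N)\otimes O$ and $(N/\pi N)\otimes N\otimes O$ as direct
summands. As $\kappa$ is a direct factor of $O/p$, we conclude that $B(0,1)$ and
$B(1,1)$ lie in $\mathsf T$. The exact sequence
\[
0\to B(0,1)\xrightarrow{\;x\mapsto tx,\ y\mapsto y\;}B(1,1)\to\kappa_1\to0
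\]
now shows that $\kappa_1$ lies in $\mathsf T$, and hence so do its twists
$\kappa_n$.

Let $M$ be any gauge killed by $\lambda$, and let $s=\dim_\kappa M_{-\infty}$.
In very negative degrees $t$ is bijective, and so $u=0$; in very positive degrees
$u$ is bijective, and so $t=0$. For large $c$, therefore,
$\bigoplus_{|n|\geq c}M_n$ is a subgauge of $M$ isomorphic to $B(-c,c)^s$. The
quotient has finite length, and so it is an iterated extension of gauges
$\kappa_n$. On applying this to $\one\otimes\kappa$, which lies in $\mathsf T$ and
has $s=1$, we find that $B(-c,c)$ lies in $\mathsf T$ for all large $c$. It
follows that $M$ lies in $\mathsf T$. Thus $\mathsf T$ contains all torsion
gauges.

To complete the proof, it suffices by d\'evissage to show that $\mathsf T$
contains every gauge $M$ in $\D_{\mathrm{Weil}}(O)$ such that $M\otimes\Q$ is
simple. Let $\alpha$ be an eigenvalue of $F$ on $M\otimes\Q$. After a twist, we may
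suppose that $\alpha$ is an algebraic integer of weight $w\geq1$. As in Milne
1994, 2.6, a $w$th root of $\alpha$ is a Frobenius eigenvalue of an abelian
variety $A$ over $\F_p$ (Honda 1968), and so $\alpha$ and all its conjugates are
eigenvalues on $\omega(h^w(A^w))$. As $F$ is semisimple there,
$M[-w]\otimes\Q$ is a direct summand of $R\Gamma(A^w)\otimes\Q$ in $\D(K)$. By
Lemma \ref{l1}, multiplication by some integer $n\neq0$ on $M[-w]$ factors
through $R\Gamma(A^w)$. In the quotient category $\D(O)/\mathsf T$, this map is
zero. It is also invertible, because its cone has torsion cohomology. Hence $M$
is zero in the quotient, and it lies in $\mathsf T$.
\end{proof}

The condition in (d) cannot be dropped. There is an abelian surface over $\F_p$
with $\pi^2=p$, and its endomorphism algebra is a quaternion division algebra over
$\Q(\sqrt p)$. This algebra has dimension $8$ over $\Q$, and so it cannot act on a
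$\Q$-vector space of dimension $4$.

Statements (b) and (c) say that $\D_{\mathrm{Weil}}(O)$ is generated by
varieties and has the motivic groups of morphisms between them. In this sense it
is the triangulated category of integral motives of abelian type with
coefficients in $O$, and it comes with a $t$-structure.

There is also a statement for abelian categories, valid over $\Z$. Following the
method of Milne and Ramachandran 2004, but with gauges in place of crystals,
define an \emph{integral motive} to be a motive $M$ of abelian type with
coefficients in $K$, together with a gauge $M_l$ over $O_l$ and an isomorphism
$M_l\otimes\Q\cong H_l(M)$ for each $l$, such that $M_l$ maps isomorphically onto
$T_l(M)$ for almost all $l$.

\begin{corollary}\label{c1}
The category of integral motives is equivalent to the category of gauges over
$O$ on which $F$ is rationally semisimple with Weil numbers as eigenvalues. When
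$O=\Z$, the eigenvalues $\pm p^{m+1/2}$ are to be excluded on both sides.
\end{corollary}

\begin{proof}
The functor $\omega$ is fully faithful. The argument with Honda's theorem at the
end of the last proof shows that every Weil number is an eigenvalue of a simple
motive of abelian type. Hence the essential image of $\omega$ consists of all the
semisimple gauges over $K$ with the stated eigenvalues. The $\xi_l$ now identify
integral motives with the patching data on these gauges, and we can apply
Proposition \ref{p2}(a).
\end{proof}

A torsion-free gauge over $\Z$ for which $t^\infty$ is bijective on $M_n$ for
$n\leq0$ and $u^\infty$ is bijective on $M_n$ for $n\geq1$ is the same as a
lattice with operators $F$ and $V$ satisfying $FV=VF=p$. These are the objects
used by Centeleghe and Stix. The lattice of an abelian variety determines all of its
Weil-\'etale cohomology, including the $p$-torsion.

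\begin{corollary}\label{c2}
Let $A$ be an abelian variety over $\F_p$ such that $\pm\sqrt p$ is not an
eigenvalue of its Frobenius endomorphism, and let $(L,F)$ be the lattice attached
to $h^1(A)$ and its integral cohomology by Corollary \ref{c1}. For $r\geq0$, put
\[
\delta^j=p^{-r}F-1\colon\ \textstyle\bigwedge^jL\cap p^rF^{-1}\bigwedge^jL
\longrightarrow\bigwedge^jL.
\]
Then
\[
H^i_W(A,\Z(r))\cong\Ker(\delta^i)\oplus\Coker(\delta^{i-1}).
\]
\end{corollary}

\begin{proof}
Both sides are finitely generated abelian groups, and so it suffices to compare
their completions. We have $H^j(R\Gamma_l(A))_{-\infty}=\bigwedge^jL\otimes\Z_l$,
and $t^\infty$ identifies $H^j(R\Gamma_l(A))_r$ with the set of $x$ in this module
such that $Fx$ is divisible by $p^r$. This is obvious for $l\neq p$. For $l=p$ it is
the theorem of Mazur and Ogus (Bhatt 2022, \S3.5), which applies because the
crystalline cohomology of $A$ is torsion-free and its Hodge--de Rham spectral
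sequence degenerates. Thus (\ref{e3}), (\ref{e6}), and (A2) give an exact sequence
\[
0\to\Coker(\delta^{i-1})\otimes\Z_l\to H^i_W(A,\Z(r))\otimes\Z_l\to
\Ker(\delta^i)\otimes\Z_l\to0,
\]
which splits because its last term is free.
\end{proof}

By the conjectures of Tate and Beilinson we mean the full Tate conjecture
together with the statement that rational and numerical equivalence coincide
with rational coefficients.

\begin{corollary}\label{c3}
Statements \textup{(a)} and \textup{(b)} of the theorem hold for the class of
all smooth projective varieties over $\F_p$ if and only if the conjectures of Tate
and Beilinson hold for all of them.
\end{corollary}

\begin{proof}
Under these conjectures, every variety is of abelian type (Milne 1994, 2.7).
Conversely, (b) implies that $H^i_W(X,\Z(r))\otimes\Z_l\to H^i(X,\Z_l(r))$ is an
isomorphism for all $X$, $i$, $r$, and $l$. This implies the full Tate conjecture
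(Geisser 2004, 8.4), and hence that homological and numerical equivalence
coincide. It also implies that the cycle map is injective on
$\CH^r(X)\otimes\Q$, which is a direct summand of $H^{2r}_W(X,\Z(r))\otimes\Q$
(ibid., \S7).
\end{proof}

\subsection*{References}

\small\setlength{\parindent}{0in}\setlength{\parskip}{3pt}

Bhatt, B.: Prismatic $F$-gauges. Lecture notes, Princeton University (2022).

Centeleghe, T. G.; Stix, J.: Categories of abelian varieties over finite fields,
I: Abelian varieties over $\F_p$. Algebra Number Theory 9, 225--265 (2015).

Deligne, P.: Vari\'et\'es ab\'eliennes ordinaires sur un corps fini. Invent.
Math. 8, 238--243 (1969).

Ekedahl, T.: On the multiplicative properties of the de Rham-Witt complex, I, II.
Ark. Mat. 22, 185--239 (1984); 23, 53--102 (1985).

Ekedahl, T.: Diagonal complexes and $F$-gauge structures. Hermann, Paris (1986).

Fontaine, J.-M.; Jannsen, U.: Frobenius gauges and a new theory of $p$-torsion
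sheaves in characteristic $p$. arXiv:1304.3740 (2013).

Gabber, O.: Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e.
C. R. Acad. Sci. Paris 297, 179--182 (1983).

Geisser, T.: Weil-\'etale cohomology over finite fields. Math. Ann. 330,
665--692 (2004).

Honda, T.: Isogeny classes of abelian varieties over finite fields. J. Math. Soc.
Japan 20, 83--95 (1968).

Jannsen, U.: Motives, numerical equivalence, and semi-simplicity. Invent. Math.
107, 447--452 (1992).

Kahn, B.: \'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de
type ab\'elien sur un corps fini. Ann. Sci. \'Ec. Norm. Sup. 36, 977--1002 (2003).

Katz, N. M.; Messing, W.: Some consequences of the Riemann hypothesis for
varieties over finite fields. Invent. Math. 23, 73--77 (1974).

Lichtenbaum, S.: The Weil-\'etale topology on schemes over finite fields. Compos.
Math. 141, 689--702 (2005).

Milne, J. S.: Values of zeta functions of varieties over finite fields. Amer. J.
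Math. 108, 297--360 (1986).

Milne, J. S.: Motives over finite fields. Proc. Sympos. Pure Math. 55, Part 1,
401--459 (1994).

Milne, J. S.: Lefschetz motives and the Tate conjecture. Compositio Math. 117,
45--76 (1999).

Milne, J. S.: Motives over $\F_p$. arXiv:math/0607569 (2006).

Milne, J. S.: On the Hodge, Tate, and standard conjectures for abelian varieties.
arXiv:2612.32557 (2026).

Milne, J. S.; Ramachandran, N.: Integral motives and special values of zeta
functions. J. Amer. Math. Soc. 17, 499--555 (2004).

Milne, J. S.; Ramachandran, N.: The de Rham-Witt and $\Z_p$-cohomologies of an
algebraic variety. Adv. Math. 198, 36--42 (2005).

Milne, J. S.; Ramachandran, N.: Motivic complexes and special values of zeta
functions. arXiv:1311.3166 (2013).

OpenAI: The rational Hodge conjecture for CM abelian varieties. Preprint,
github.com/openai/math (2026).

Tang, L.: Syntomic cycle classes and prismatic Poincar\'e duality.
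arXiv:2210.14279 (2022).

Tate, J.: Conjectures on algebraic cycles in $l$-adic cohomology. Proc. Sympos.
Pure Math. 55, Part 1, 71--83 (1994).

\end{document}
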